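\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\fm}[1]{\mathrm{#1}}

\title{Complexity of the Shelah Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Satisfiability and finite satisfiability for first-order sentences with
prefix $\exists^*\forall\exists^*$, equality and one unary function are
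proved to be ACKERMANN-complete. In particular, neither problem is
primitive recursive.
\end{abstract}

\section{Background}

The {\em Shelah class}, which we call $\cS$, consists of the sentences
\[
\exists z_1 \cdots \exists z_r\, \forall x\,
\exists y_1 \cdots \exists y_s\, \psi
\]
in which $\psi$ is quantifier-free and may contain equality, predicates
of any arity, and a single unary function-symbol $f$. We write Sat-$\cS$
for the problem of telling whether such a sentence has a model, and
Fin-Sat-$\cS$ for the same problem with finite models. The two differ:
the sentence
$\exists z \forall x \exists y (fy \approx x \wedge y \not\approx z)$
has models, but only infinite ones. The status of $\cS$ was left open in
Gurevich's classification of standard classes~\cite{gurevich}, and both
problems were proved decidable by Shelah~\cite{shelah} in 1977. A
detailed account is given by B\"orger, Gr\"adel and
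Gurevich~\cite[Sec.~7.3]{bgg}.

Apart from essentially finite classes, the classical decision problem
has seven maximal decidable standard classes~\cite[Chs.~6, 7]{bgg}. Five
have the finite model property, and are decidable in NEXPTIME. The
sixth, monadic logic with equality and one unary function, is
non-elementary but primitive recursive. The seventh is $\cS$, and its
complexity has remained undetermined. It is NEXPTIME-hard, since its
function-free part is (Kolaitis and Vardi~\cite{kv}); we know of no
better published lower bound, and of no explicit upper bound. We prove
here that Sat-$\cS$ and Fin-Sat-$\cS$ are both complete for the
complexity class ACKERMANN. Thus $\cS$ is the only one of the seven with
no primitive recursive decision procedure. The lower bound needs just
one leading existential quantifier, and predicates of arity at most two.

For the upper bound, we follow the plan devised by
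Pratt-Hartmann~\cite{ph} for two-variable logic with counting. Instead
of making a model small, one reassigns its atomic facts until it is {\em
sparse}, so that few kinds of local configuration occur in it. One then
describes the model by linear constraints on how often each kind occurs,
solved over $\bbN$ for finite models and over $\bbN \cup \{\aleph_0\}$
for arbitrary ones. In~\cite{ph}, a threshold fixed in advance separates
rare types from plentiful ones. Here the threshold must be raised each
time something is found to be rare, and this is the source of the
complexity. Our construction of sparse models also borrows the branching
step from the sunflower lemma of Erd\H{o}s and Rado~\cite{er}, an
estimate for descending sequences of the kind studied in~\cite{ffss},
and the random choice of atomic facts used by Gurevich and
Shelah~\cite{gs}. The lower bound uses short rulers to certify longer
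ones, in the tradition of Stockmeyer~\cite{stockmeyer}. The device of
identifying an element by pointers to elements already identified has a
precedent in the work of Glimm, Kazakov and Lutz~\cite{gkl} on query
entailment in description logic.

All structures below are finite or countably infinite. Predicates have
positive arity, and $\approx$ always denotes identity.

\section{Preliminaries}

For $x \geq 2$, put $F_0(x) = x+1$ and $F_{k+1}(x) = F_k^x(x)$, the
superscript denoting iteration. A problem is in ACKERMANN if, for some
primitive recursive function $r$, it can be decided in time
$F_{r(n)}(r(n))$ on inputs of size $n$. Completeness is understood with
respect to primitive recursive many-one reductions. No
ACKERMANN-complete problem is primitive recursive (see
Schmitz~\cite{schmitz}).

\begin{remark}
The value $F_k(x)$ is strictly increasing in both $k$ and $x$. Moreover,
$F_2(x) = x2^x$, $F_k(F_k(x)) \leq F_{k+1}(x)$ and $F_k(2) \geq k+3$. We
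use these facts without comment.
\end{remark}

Until the end of Section~\ref{sec:sat}, $\phi$ is a fixed sentence of
$\cS$, and $n$ is the larger of 10 and the number of symbols in $\phi$.
We regard the leading existential variables of $\phi$ as constants.

\begin{definition}
A {\em template} consists of a set $V \subseteq \{1, \ldots, n\}$ of
{\em positions}, a distinguished position called the {\em root}, a
position for each constant, a partial function $g: V \rightarrow V$, and
a set of at most $n$ literals $\pm R(v_1, \ldots, v_r)$, no two of them
complementary. Here $R$ is a predicate other than $\approx$, and the
$v_i$ are positions.
\end{definition}

\begin{definition}
A {\em placement} of a template in a structure $\fA$ is an injection
$w: V \rightarrow A$ which sends the position of each constant to its
value, and satisfies $f(w(v)) = w(g(v))$ whenever $g(v)$ is defined. For
a literal $\lambda$ of the template, $w(\lambda)$ is the result of
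applying $w$ to its arguments. If every $w(\lambda)$ is true in $\fA$,
then $w$ is an {\em embedding}. A {\em witness} for $a \in A$ is an
embedding which sends the root to $a$.
\end{definition}

\begin{lemma}
In exponential time, one can compute a set of at most $(2n)^n$
templates, such that a structure satisfies $\phi$ just in case each of
its elements has a witness using one of these templates.
\label{lma:templates}
\end{lemma}
\begin{proof}
Consider the terms $x$, the constants, and all subterms occurring in the
matrix $\psi$. There are at most $n$ of them. Choose an equivalence
relation on these terms, and truth-values for the non-equality atoms of
$\psi$, so that $\psi$ comes out true when $\approx$ is read as the
equivalence. Take the classes as positions, take $[x]$ as the root, put
$g([s]) = [fs]$ whenever $fs$ is one of the terms, and record the chosen
truth-values as literals. Discard the choice if $g$ is not a function or
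two literals are complementary. By induction on terms, an embedding of
the resulting template is the same thing as an assignment to the
variables which realizes exactly the chosen equalities and truth-values.
\end{proof}

From now on, `template' means a member of this set. We view a template
as an undirected graph with an edge between $v$ and $g(v)$, and a
structure as an undirected graph with an edge between $a$ and $f(a)$.
Components and distances refer to these graphs. The {\em iterates} of $a$
are the elements $f^i(a)$ with $i \geq 0$.

\begin{definition}
The {\em body} of a template is the component containing its root.
Positions outside the body are {\em remote}.
\end{definition}

\begin{remark}
A placement sends any two positions in the same component to elements at
distance less than $n$.
\end{remark}

\begin{definition}
Choose one element in each component of $\fA$. The set $S$ of all
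iterates of these elements and of the constants is a {\em spine} of
$\fA$. Every $a \in A$ has an iterate in $S$. The least $i$ with
$f^i(a) \in S$ is the {\em height} of $a$, written $\hgt(a)$, and
$f^i(a)$ is then the {\em foot} of $a$, written $\ft(a)$.
\end{definition}

The elements off the spine form trees, which we shall be able to copy at
will. The spine cannot in general be copied, but it has the compensating
virtue of being thin.

\begin{lemma}
Let $S$ be a spine of $\fA$, and let $\beta = (2n+4)^{4n}$.
$(i)$ If two elements are within distance $d$, then their heights differ
by at most $d$, and their feet are joined by a path of length at most
$d$ inside $S$. $(ii)$ At most $\beta$ elements of $S$ are within
distance $4n$ of any given element of $A$.
\label{lma:spine}
\end{lemma}
\begin{proof}
If $a \notin S$, then $a$ and $f(a)$ have the same foot, and heights
differing by 1. If $a \in S$, then $f(a) \in S$. This gives $(i)$.
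Within one component, $S$ is a union of at most $n+1$ forward orbits,
and no element has more than two preimages in any one orbit. So the
graph on $S$ has degree at most $2n+3$, and $(ii)$ follows from $(i)$.
\end{proof}

Since $n \geq 10$, we have $\beta \leq 2^{n^3}$.

\section{Profiles and sparse models}
\label{sec:sparse}

The aim of this section is to produce models of the following kind.

\begin{definition}
A model of $\phi$ is $q$-{\em sparse} if its elements can be coloured
with at most $q$ colours so that:
\begin{enumerate}
\item the value of a constant shares its colour with no other element;
\item for each predicate $R$ other than $\approx$, the truth-value of
  $R(b_1, \ldots, b_r)$ depends only on the colours of
  $b_1, \ldots, b_r$;
\item every element has a witness whose values all have different
  colours.
\end{enumerate}
\label{def:sparse}
\end{definition}

Throughout the section, $\fA$ is a model of $\phi$ with spine $S$. For
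each $a \in A$ we select a witness $w_a$, with template $t_a$. The first
task is to control those remote values of the $w_a$ which lie on or near
the spine.

\begin{definition}
A {\em profile} is a triple $P = (t, h, \xi)$, where $t$ is a template,
$h$ maps the positions of $t$ into $\{0, \ldots, n+1\}$, and $\xi$ is a
partial function from $\{v \mid h(v) \leq n\}$ to $S$. A position $v$ is
{\em low} if $h(v) \leq n$, {\em pinned} if $\xi(v)$ is defined, and
{\em open} if it is remote and low but not pinned. An element $a$ {\em
fits} $P$ if $t_a = t$, $h(v) = \min(\hgt(w_a(v)), n+1)$ for all $v$,
and $\xi(v) = \ft(w_a(v))$ for all pinned $v$.
\end{definition}

\begin{definition}
A profile $P$ is $M$-{\em abundant} if, for every $H \subseteq S$ with
$|H| \leq M$, there is an $a$ fitting $P$ such that
$\ft(w_a(v)) \notin H$ for all open $v$.
\end{definition}

Informally, the open positions of an abundant profile can be steered
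away from any small obstacle.

\begin{lemma}
Let $k \geq 2$ and $X_0 \geq n$, and let $\cP_0$ be a set of at most
$X_0$ profiles. There exist a number $X$ with
$X_0 \leq X \leq F_{k+2n+1}(X_0)$, and a set $\cP$ of at most $X$
profiles, such that: $(i)$ every member of $\cP$ is $F_k(X)$-abundant;
$(ii)$ every member of $\cP$ is obtained from a member of $\cP_0$ by
extending $\xi$; and $(iii)$ every element fitting a member of $\cP_0$
fits a member of $\cP$.
\label{lma:cover}
\end{lemma}
\begin{proof}
Start with $\cP = \cP_0$ and $X = X_0$, and repeat the following step
for as long as possible. Take a member $P$ of $\cP$ which is not
$F_k(X)$-abundant, and a set $H$ which shows this. Replace $P$ by all
the profiles obtained from it by pinning one open position to an element
of $H$, and replace $X$ by $F_{k+1}(X)$. By the choice of $H$, every
element fitting $P$ fits one of the new profiles. So $(ii)$ and $(iii)$
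are maintained. The inequality $|\cP| \leq X$ is maintained as well,
because $X + nF_k(X) \leq F_2(F_k(X)) \leq F_{k+1}(X)$.

Let the {\em rank} of a profile be its number of open positions, and the
rank of a step that of the profile it removes. A step creates only
profiles of lower rank. We claim that a run of consecutive steps, all of
rank less than $j$, takes $X$ to at most $F_{k+1+2j}(X)$. For $j = 0$
the run is empty. Assume the claim for $j$, put $m = k+1+2j$, and
consider a run of steps of rank at most $j$. No profile of rank $j$ is
created in it, so at most $X$ of its steps have rank $j$. These separate
at most $X+1$ runs of steps of lower rank. The final value is therefore
at most
\[
F_m^{2X+1}(X) \leq F_{m+1}(F_{m+1}(X)) \leq F_{m+2}(X),
\]
which proves the claim. All ranks are less than $n$, and every step
increases $X$. So the process stops within the stated bound, and then
$(i)$ holds.
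\end{proof}

Elements whose bodies meet the pinned values need separate treatment. We
provide it by a second application of Lemma~\ref{lma:cover}, having
taken $k$ so large in the first that abundance is not lost.

\begin{lemma}
There exist a number $Y$ with $2^{n^3} \leq Y \leq F_{4n+7}(2^{n^3})$, a
set $K \subseteq S$ with $|K| \leq nY$, and a profile $P_a$ for each
$a \in A$, such that:
\begin{enumerate}
\item $a$ fits $P_a$, $P_a$ is $2^Y$-abundant, and there are at most
  $2Y$ different $P_a$;
\item if $w_a$ sends no position of the body into $K$, then all the
  values pinned by $P_a$ lie in $K$;
\item otherwise, $P_a$ pins every low position of the body.
\end{enumerate}
\label{lma:assign}
\end{lemma}
\begin{proof}
There are at most $(2n)^n(n+2)^n \leq 2^{n^3}$ profiles with nothing
pinned, and every element fits one. Apply Lemma~\ref{lma:cover} to them
with $X_0 = 2^{n^3}$ and $k = 2n+5$. This gives a set $\cP$ and a number
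$X \leq F_{4n+6}(2^{n^3})$. Let $K$ be the set of values pinned by
members of $\cP$, so that $|K| \leq nX$. If $w_a$ sends no position of
the body into $K$, let $P_a$ be a member of $\cP$ which $a$ fits.

For each remaining $a$, form the profile which $a$ fits and which pins
exactly the low positions of the body. By Lemma~\ref{lma:spine}, the
pinned values are within distance $n$ of $K$, and the number of these
profiles is at most $X(\beta nX)^n \leq F_2(X)$. Apply
Lemma~\ref{lma:cover} to them with $X_0 = F_2(X)$ and $k = 2$. This
gives a set $\cP'$ and a number $Y$ with $X \leq Y \leq F_{2n+4}(X)$.
For the remaining $a$, let $P_a$ be a member of $\cP'$ which $a$ fits.
Since $2^Y \leq F_2(Y) \leq F_{2n+5}(X)$, the members of both $\cP$ and
$\cP'$ are $2^Y$-abundant.
\end{proof}

Fix $Y$, $K$ and the $P_a$. Let $L$ consist of $K$ together with all
values pinned by the $P_a$; thus $|L| \leq 3nY$. Call a position {\em
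free} in a profile if its component contains an open position. Free
positions are remote. We now prepare a stock of alternative values for
them.

Let $P$ be one of the $P_a$. For $k = 1, \ldots, Y^2$ in turn, we choose
an element $d = d(P,k)$ fitting $P$, and write $D(P,k)$ for the image
under $w_d$ of the free positions. To make the choice, let $H$ be the
set of spine elements within distance $4n$ of $L$ or of an earlier set
$D(P,k')$. Then $|H| \leq \beta(3nY + nY^2) \leq 2^Y$, so we can take
$d$ with $\ft(w_d(v)) \notin H$ for all open $v$. Each element of
$D(P,k)$ is within distance $2n$ of one of these feet. Hence:
\begin{equation}
\text{the sets $L, D(P,1), \ldots, D(P,Y^2)$ are pairwise more than
$2n$ apart.}
\label{eq:apart}
\end{equation}

\begin{notation}
Say that $k$ is {\em clear} for $a$ if no element of $D(P_a,k)$ is
within distance $n$ of a value of $w_a$. By~\eqref{eq:apart}, at most
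$n$ values of $k$ are not clear for $a$. For clear $k$, let $w_{a,k}$
agree with $w_{d(P_a,k)}$ on the free positions of $P_a$, and with $w_a$
on the others.
\end{notation}

The map $w_{a,k}$ is a placement of $t_a$ sending the root to $a$. It
need not be an embedding, so some atomic facts will have to change. We
next single out facts which will not.

\begin{definition}
A position $v$ of $t_a$ is {\em fixed} for $a$ if either $v$ is not free
in $P_a$ and $w_a(v) \in S$, or $v$ is in the body and $w_a(v)$ is an
iterate of $a$. If all arguments of a literal $\lambda$ of $t_a$ are
fixed for $a$, we call $w_a(\lambda)$ {\em protected}.
\end{definition}

\begin{remark}
Protected literals are true in $\fA$. A remote low position which is not
free is pinned. In particular, if $v$ is remote and fixed for $a$, then
$w_a(v)$ is a value pinned by $P_a$.
\label{rem:pinned}
\end{remark}

\begin{lemma}
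Let $k$ be clear for $a$, and let $\lambda$ be a literal of $t_a$. If
some protected literal has the same tuple of arguments as
$w_{a,k}(\lambda)$, then $w_{a,k}(\lambda)$ is true in $\fA$.
\label{lma:separate}
\end{lemma}
\begin{proof}
Put $d = d(P_a,k)$. Call a position $v$ {\em shared} if it is pinned by
$P_a$ and $h(v) = 0$. The maps $w_a$ and $w_d$ agree on shared
positions. If no argument of $\lambda$ is free, then
$w_{a,k}(\lambda) = w_a(\lambda)$. If every argument is free or shared,
then $w_{a,k}(\lambda) = w_d(\lambda)$. In both cases the literal is
true.

We rule out the remaining case. Here $\lambda$ has a free argument, with
value $s \in D(P_a,k)$, and an argument $v$ which is neither free nor
shared, with value $u = w_a(v)$. Suppose that $s$ and $u$ both occur in
a protected literal $w_{a'}(\lambda')$, and let $E$ be the image under
$w_{a'}$ of the body of $t_{a'}$. By Remark~\ref{rem:pinned}, every
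argument of that literal lies in $E$ or is pinned by $P_{a'}$. As
$s \notin L$, we have $s \in E$. Since $k$ is clear for $a$, it follows
that $u \notin E$, so $u$ is pinned by $P_{a'}$. By~\eqref{eq:apart}, it
also follows that $E \cap K = \emptyset$. Lemma~\ref{lma:assign}(2) now
gives $u \in K$, and in particular $h(v) = 0$. If $v$ is remote, it is
pinned by Remark~\ref{rem:pinned}. If $v$ is in the body, it is pinned
by Lemma~\ref{lma:assign}(3). Either way $v$ is shared, a contradiction.
\end{proof}

For positions whose values lie off the spine, we obtain alternatives by
copying.

\begin{notation}
Let $I = \{1, \ldots, Y^2\} \times \{0, \ldots, n\}$. Let $B$ be the set
of pairs $(a, \omega)$, where $a \in A$ and $\omega$ is a word over $I$
of length $\hgt(a)$. Put $\pi(a,\omega) = a$, and identify each
$s \in S$ with its only copy. Leave the constants, and the action of $f$
on $S$, as they were. For $a \notin S$ and $\iota \in I$, put
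$f(a, \iota\omega) = (f(a), \omega)$, and call $\iota$ the {\em index}
of $(a, \iota\omega)$.
\end{notation}

The map $\pi$ commutes with $f$, and $B$ is finite if $A$ is. Let
$b \in B$ and $a = \pi(b)$. Say that $k$ is {\em admissible} for $b$ if
it is clear for $a$ and none of $b, f(b), \ldots, f^{2n}(b)$ has an
index with first coordinate $k$. At most $3n+1$ values of $k$ are
inadmissible. For admissible $k$, we choose a copy $w^{b,k}(v)$ of each
$w_{a,k}(v)$, by induction on its height:
\begin{enumerate}
\item if $w_{a,k}(v) \in S$, take its only copy;
\item if $v$ is fixed for $a$ and $w_{a,k}(v) = f^i(a) \notin S$, take
  $f^i(b)$;
\item otherwise, take the copy whose word begins with $(k,v)$, and
  continues with the word of $w^{b,k}(g(v))$ if $g(v)$ is defined, and
  with repetitions of $(k,0)$ if it is not.
\end{enumerate}
In Case~2, $v$ is in the body, so $i < n$ by
Lemma~\ref{lma:spine}$(i)$; also $g(v)$, if defined, is again fixed.
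Thus every edge of $t_a$ is respected, and $w^{b,k}$ is a placement in
$B$ sending the root to $b$. Its values on fixed positions do not depend
on $k$.

Let $Z$ consist of the values of the constants, and all spine elements
within distance $n$ of $L$ or of some $D(P,k)$. Then
$|Z| \leq n + \beta(3nY + 2nY^3) \leq Y^6$.

\begin{remark}
If $v$ is remote, then every spine element within distance $n$ of
$w_{a,k}(v)$ lies in $Z$. For free $v$ this is immediate. Otherwise, if
there is such an element, then $v$ is low, and therefore pinned. So
$\ft(w_a(v)) \in L$, and Lemma~\ref{lma:spine}$(i)$ applies.
\label{rem:named}
\end{remark}

\begin{notation}
We give each $b \in B$ a {\em shade} $\gamma(b)$, drawn from three
disjoint supplies. An element of $Z$ is its own shade. The other spine
elements receive one of $\beta$ shades, chosen greedily so that distinct
elements within distance $2n$ differ. The shade of an element $b$ off
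the spine consists of its index and the residue of $\hgt(\pi(b))$ modulo
$2n+1$. Altogether there are at most $Y^7$ shades. For $u \in B$, let
$N(u)$ consist of $Z$, the elements $u, f(u), \ldots, f^n(u)$, and the
spine elements within distance $n$ of $\pi(u)$.
\end{notation}

\begin{lemma}
Let $k$ be admissible for $b$, let $u$ and $z$ be values of $w^{b,k}$,
and let $z' \in N(u)$. If $\gamma(z) = \gamma(z')$, then $z = z'$. In
particular, the values of $w^{b,k}$ all have different shades.
\label{lma:shades}
\end{lemma}
\begin{proof}
If $z \in Z$, there is nothing to prove. Suppose $z \in S \setminus Z$.
Then $z' \in S \setminus Z$, and $z'$ is within distance $n$ of
$\pi(u)$. By Remark~\ref{rem:named}, both $z$ and $u$ are values of
positions in the body. So $z$ and $z'$ are within distance $2n$, and
must be equal.

Suppose $z \notin S$. Then $z' \notin S$, so $z' = f^i(u)$ for some
$i \leq n$. By the construction of $w^{b,k}$, $z'$ is one of the
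following: (a) the value of a non-fixed position $v$, with index
$(k,v)$; (b) an element with index $(k,0)$; (c) an element $f^j(b)$ with
$j \leq 2n$, whose index does not have first coordinate $k$. The element
$z$ is of kind (a) or (c). Having the same index, $z$ and $z'$ are of
the same kind. Elements of kind (a) are determined by their indices, and
elements of kind (c) by their heights modulo $2n+1$.

For the last assertion, take $z' = u$.
\end{proof}

It remains to interpret the predicates on $B$.

\begin{lemma}
Let $q = F_{4n+8}(2^{n^3})$. If $\phi$ has a model, then it has a
$q$-sparse model. If $\phi$ has a finite model, then it has a finite
$q$-sparse model.
\label{lma:sparse}
\end{lemma}
\begin{proof}
We keep the notation above, and turn $B$ into a structure $\fB$ in three
steps. For a literal $\Lambda$ with arguments in $B$, let
$\gamma(\Lambda)$ be the result of replacing these arguments by their
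shades.

\medskip\noindent
{\bf Step 1} (Recording the protected literals). Call $w^{b,k}(\lambda)$
{\em inherited} if all arguments of $\lambda$ are fixed for $\pi(b)$.
The image under $\pi$ of an inherited literal is protected. Let the {\em
record} of $u \in B$ be the set of pairs $(j, \gamma(\Lambda))$ such
that $\Lambda$ is inherited, its $j$th argument is $u$, and all its
arguments lie in $N(u)$. The {\em colour} of $u$ is its shade together
with its record. There are at most
$Y^7 \cdot 2^{2n^2Y^{7n}} \leq F_3(Y) \leq q$ colours. Say that a
literal $\Lambda$ with arguments in $B$ is {\em claimed} if, for some
$j$, the pair $(j, \gamma(\Lambda))$ is in the record of its $j$th
argument.

Every inherited literal $w^{b,k}(\lambda)$ is claimed. Indeed, its
arguments coming from remote positions lie in $L \subseteq Z$. If there
are no others, let $u$ be any argument. Otherwise, let $u$ be an
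argument of greatest height coming from the body. Each other argument
coming from the body is then a spine element within distance $n$ of
$\pi(u)$, or is $f^i(u)$ for some $i < n$. So all arguments lie in
$N(u)$.

Moreover, the complement of a literal $w^{b,k}(\lambda)$ is never
claimed. For suppose it is, by way of its argument $u$ and an inherited
literal $\Lambda$. The arguments of $\Lambda$ lie in $N(u)$, and have
the same shades as the corresponding arguments of $w^{b,k}(\lambda)$. By
Lemma~\ref{lma:shades}, the two tuples coincide. Applying $\pi$, we find
that the complement of $w_{a,k}(\lambda)$ is protected, where
$a = \pi(b)$. It is therefore true in $\fA$. But $w_{a,k}(\lambda)$ is
true in $\fA$ by Lemma~\ref{lma:separate}, a contradiction.

\medskip\noindent
{\bf Step 2} (Choosing defaults). A {\em table} assigns a truth-value to
each atom $R(\gamma_1, \ldots, \gamma_r)$ whose arguments are shades. An
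admissible $k$ {\em succeeds} for $b$ if the table makes
$\gamma(w^{b,k}(\lambda))$ true for every literal $\lambda$ of
$t_{\pi(b)}$ with a non-fixed argument. We show that, for some table,
every $b$ has a successful $k$.

Choose the table uniformly at random, fix $b$, and put $a = \pi(b)$. By
Lemma~\ref{lma:shades}, different atoms of $t_a$ give different entries
of the table. So each admissible $k$ succeeds with probability at least
$2^{-n}$. The value under $w^{b,k}$ of a non-fixed position $v$ either
has index $(k,v)$, or lies in $D(P_a,k) \cap S \subseteq Z$. By
admissibility and~\eqref{eq:apart}, its shade is not the shade of any
value of $w^{b,k'}$ for admissible $k' \neq k$. Hence different $k$
consult disjoint parts of the table, and succeed independently. The
probability that none succeeds is at most
\[
(1 - 2^{-n})^{Y^2 - 3n - 1} \leq e^{-Y}.
\]
This event depends on $b$ only through the following data: the profile
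$P_a$; the set of inadmissible $k$; and, for each position which is not
free, the shade of its value if it is fixed, and the height of its value
modulo $2n+1$ if it is not. So the number of different events is at most
\[
2Y (Y^2+1)^{3n+1} (Y^7 + 2n + 1)^n \leq Y^{18n}.
\]
As $Y \geq 2^{n^3}$, we have $Y^{18n} e^{-Y} < 1$. Fix a table for which
none of these events occurs.

\medskip\noindent
{\bf Step 3} (Interpreting the predicates). Declare an atom
$R(b_1, \ldots, b_r)$ true in $\fB$ if it is claimed. Declare it false
if it is not claimed but its negation is. Otherwise, give it the value
which the table assigns to its shades. This rule refers only to colours.
Now let $b \in B$, and let $k$ succeed for $b$. By Step~1, no literal
$w^{b,k}(\lambda)$ has a claimed complement, so the claimed ones are
true in $\fB$. An unclaimed one is not inherited, so it is true by the
choice of $k$. Thus $w^{b,k}$ is a witness for $b$, and its values have
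different colours by Lemma~\ref{lma:shades}. Since the values of the
constants lie in $Z$, $\fB$ is a $q$-sparse model of $\phi$.
\end{proof}

\section{Deciding finite satisfiability}
\label{sec:finsat}

In a sparse model, the predicates are specified by a finite structure on
the set of colours. What is left is to find a suitable function $f$, and
this turns out to be a matter of counting. The terms `star-type' and
`frame' below are adapted from~\cite{ph}. We keep the value of $q$ from
Lemma~\ref{lma:sparse}.

\begin{definition}
A {\em palette} is a finite structure $\fQ$ interpreting the predicates
and constants of $\phi$, but not $f$, together with a set
$U \subseteq Q$ containing the values of the constants. Its elements are
{\em colours}. A {\em coloured template} is a template together with an
injection of its positions into $Q$ which makes its literals true, sends
the position of each constant to its value, and sends every position on
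a cycle of $g$ into $U$.
\end{definition}

The colours in $U$ are those intended to occur exactly once.

\begin{definition}
Over a given palette, a {\em role} is a pair $(t,v)$, where $t$ is a
coloured template and $v$ one of its positions. A {\em type} is a colour
together with a set of roles whose positions have that colour. A {\em
star-type} is a pair $(\tau, \Delta)$, where $\tau$ is a type and
$\Delta$ a set of types. A {\em frame} is a palette together with a
non-empty list $(\tau_1,\Delta_1), \ldots, (\tau_J,\Delta_J)$ of
distinct star-types.
\end{definition}

The type of an element will say which parts it can play in witnesses.
Its star-type will add the types of its preimages under $f$.

\begin{definition}
For a frame $\cF$ as above, we write $\cF \models \phi$ if:
\begin{description}
\item[(F1)] every $\tau_k$ contains a role $(t,v)$ in which $v$ is the
  root of $t$;
\item[(F2)] if one role of a coloured template occurs in some $\tau_k$,
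  then each of its roles occurs in some $\tau_{k'}$;
\item[(F3)] whenever $g(v) = v'$ in $t$, the role $(t,v')$ is in
  $\tau_k$ if and only if $(t,v)$ is in some member of $\Delta_k$;
\item[(F4)] $\Delta_1 \cup \cdots \cup \Delta_J =
  \{\tau_1, \ldots, \tau_J\}$.
\end{description}
\end{definition}

\begin{definition}
A {\em solution} of $\cF$ is a tuple $(x_1, \ldots, x_J)$ of positive
integers such that:
\begin{description}
\item[(C1)] $\sum_{k \,:\, \tau \in \Delta_k} x_k \leq
  \sum_{k \,:\, \tau_k = \tau} x_k$ for every type $\tau$;
\item[(C2)] for every colour in $U$, the $x_k$ for which $\tau_k$ has
  that colour sum to 1.
\end{description}
\end{definition}

\begin{lemma}
If $\phi$ has a finite model, then some frame $\cF$ with at most
$q^{n+2}$ colours satisfies $\cF \models \phi$ and has a solution.
\label{lma:toframe}
\end{lemma}
\begin{proof}
By Lemma~\ref{lma:sparse}, take a finite $q$-sparse model, with a
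colouring and witnesses as in Definition~\ref{def:sparse}. Each witness
determines a template and a colouring of its positions. There are at
most $q^{n+1}$ such combinations. For each one that occurs, select one
witness as its representative.

Delete every component of the model which contains no value of a
representative. The constants survive. A surviving element still has a
witness: use its old witness on the body, and the corresponding
representative on the remote positions. The colours of the values are
unchanged, so this map is injective and makes the literals true. At most
$nq^{n+1}$ components survive, each with at most one cycle. Give every
element on a cycle of length at most $n$ a new colour of its own. The
conditions of Definition~\ref{def:sparse} continue to hold, and there
are now at most $q^{n+2}$ colours.

Let $\fQ$ be the structure induced on the colours in use, and let $U$ be
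the set of colours used exactly once. Let the type of an element $b$
consist of its colour and all roles $(t,v)$ such that some
colour-preserving embedding of $t$ sends $v$ to $b$. Let the star-type
of $b$ consist of its type and the set of types of its preimages. Let
$\cF$ list the star-types which occur, and let $x_k$ be the number of
elements having the $k$th.

An embedding sends positions on cycles to elements on cycles of length
at most $n$, whose colours lie in $U$. So the witnesses above are
embeddings of coloured templates, which gives (F1). Conditions
(F2)--(F4) and (C2) are immediate from the definitions. Finally, $f$
maps the elements counted on the right of (C1) onto those counted on the
left.
\end{proof}

The converse holds for frames of any size.

\begin{lemma}
If $\cF \models \phi$ and $\cF$ has a solution $(x_1, \ldots, x_J)$,
then $\phi$ has a model of cardinality $x_1 + \cdots + x_J$.
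\label{lma:fromframe}
\end{lemma}
\begin{proof}
Take disjoint sets $A_1, \ldots, A_J$ with $|A_k| = x_k$, and give the
elements of $A_k$ the type $\tau_k$, and hence a colour. Interpret the
predicates according to the colours, using $\fQ$. Interpret each
constant as the element with its colour, which is unique by (C2).

For each type $\tau$ in use, let $f$ map the elements of type $\tau$
onto the union of those $A_k$ with $\tau \in \Delta_k$. This is
possible, because the target is non-empty by (F4), and no larger than
the source by (C1). Using (F4) again, the types of the preimages of any
element of $A_k$ are exactly the members of $\Delta_k$. Say that an
element {\em plays} the roles in its type. By (F3), whenever $g(v) = v'$
in $t$, an element plays $(t,v')$ if and only if it has a preimage
playing $(t,v)$.

Let $b$ be any element. By (F1), it plays the root of some coloured
template $t$. We define a map $w$ such that $w(v)$ plays $(t,v)$ for
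every position $v$. Send the root to $b$. In each other component, send
one position to an element playing it, as (F2) allows. If a component
has a cycle, set aside one edge of that cycle, leaving a tree. By the
previous paragraph, $w$ can be extended along the edges of each tree, in
either direction, so that $f(w(v)) = w(g(v))$. This equation also holds
for an edge which was set aside: both sides play $(t,g(v))$, whose
colour is in $U$ and so belongs to just one element.

Since $w$ preserves colours, it is injective, respects the constants,
and makes the literals of $t$ true. So $w$ is a witness for $b$, and
Lemma~\ref{lma:templates} applies.
\end{proof}

\begin{theorem}
Fin-Sat-$\cS$ belongs to ACKERMANN.
\label{theo:finsat}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lma:toframe} and~\ref{lma:fromframe}, it suffices to run
through the frames with at most $q^{n+2}$ colours, testing whether
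$\cF \models \phi$ and whether $\cF$ has a solution. A system of linear
inequalities with integer coefficients which is solvable over $\bbN$ has
a solution whose values are at most exponential in the size of the
system (Papadimitriou~\cite{papadimitriou}). So the whole search takes
time bounded by a fixed elementary function of $q$. This is at most
$F_{4n+C}(n)$ for some constant $C$.
\end{proof}

\begin{corollary}
For some constant $C$, every finitely satisfiable sentence of $\cS$ with
at most $n$ symbols $(n \geq 10)$ has a model with at most $F_{4n+C}(n)$
elements.
\label{cor:small}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lma:fromframe} to the bounded solution just used.
\end{proof}

\section{Deciding satisfiability}
\label{sec:sat}

Lemma~\ref{lma:sparse} was proved for infinite models as well as finite
ones, so only the arithmetic has to change. Let
$\bbN^* = \bbN \cup \{\aleph_0\}$, with the order and operations of
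cardinal numbers.

\begin{definition}
An {\em extended solution} of a frame is a tuple of non-zero members of
$\bbN^*$ satisfying (C1) and (C2).
\end{definition}

\begin{lemma}
The sentence $\phi$ has a model if and only if some frame $\cF$ with at
most $q^{n+2}$ colours satisfies $\cF \models \phi$ and has an extended
solution.
\label{lma:extended}
\end{lemma}
\begin{proof}
A satisfiable sentence has a countable model, and the construction of
Section~\ref{sec:sparse} preserves countability. Now repeat the proofs
of Lemmas~\ref{lma:toframe} and~\ref{lma:fromframe}. They use two facts
about the numbers $x_k$. First, cardinalities add under disjoint union.
Second, one non-empty set can be mapped onto another just in case it is
at least as large. Both hold for countable sets.
\end{proof}

\begin{theorem}
Sat-$\cS$ belongs to ACKERMANN.
\label{theo:sat}
\end{theorem}
\begin{proof}
Consider a finite system of inequalities between linear expressions with
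coefficients in $\bbN$. If it is solvable over $\bbN^*$, then it has a
solution whose finite values are at most exponential in the size of the
system (Pratt-Hartmann~\cite[Sec.~5]{ph}). Given this and
Lemma~\ref{lma:extended}, we can search as in
Theorem~\ref{theo:finsat}.
\end{proof}

\section{A matching lower bound}

A sentence of $\cS$ has one universal quantifier. We shall simulate a
second, ranging over a very long initial part of the sequence
$c, fc, f^2c, \ldots$, where $c$ is a constant. An element $x$ tests a
member $v$ of this sequence by delegating the test to a preimage of $x$,
called a {\em cursor}. The cursor has to find $v$ with an existential
quantifier, so we must leave it no choice. To that end, $v$ is given an
address whose digits are earlier members of the sequence. Further
cursors check that addresses are unambiguous.

Fix $m \geq 1$, and let $N = F_m(2)$.

\begin{definition}
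We define certain sequences of numbers, called {\em stems}, and for each
stem $p$ a number $s(p)$. The empty sequence is a stem, with $s$-value
2. If $p$ is a stem of length $j < m$ and $0 \leq d < s(p)$, then $pd$
is a stem, and $s(pd) = F_{m-j-1}^d(s(p))$. The {\em block} of a stem
$p$ of length $j$ is the integer interval $[s(p), F_{m-j}(s(p)))$. An
{\em address} is a stem of length $m$.
\end{definition}

\begin{remark}
Since $F_{k+1}(x) = F_k^x(x)$, the blocks of the stems $pd$ divide the
block of $p$ into consecutive intervals. The block of an address is a
singleton. So the addresses, in lexicographic order, can be listed as
$\nu(2), \ldots, \nu(N-1)$, with $s(\nu(a)) = a$. The digit following
$p$ is {\em maximal} if it equals $s(p)-1$. One passes from $\nu(a)$ to
$\nu(a+1)$ by adding 1 to the last non-maximal digit, and setting all
later digits to 0.
\end{remark}

We use unary predicates $T$ (for the addressed members of the sequence)
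and $C$ (for cursors), and binary predicates $G_1, \ldots, G_m$. Read
$G_j(x,u)$ as `$u$ is greater than the $j$th digit of $x$'. Let
$\theta(x,v)$ be any quantifier-free formula involving only $c$, $f$ and
predicates other than these. With $\bar{u} = u_1, \ldots, u_m$, define:
\begin{align*}
\fm{Stem}_j(x,\bar{u}) &:= \bigwedge_{1 \leq i \leq j}
   \big(\neg G_i(x,u_i) \wedge G_i(x,fu_i)\big)\\
\fm{Early}_j(v,\bar{u}) &:= v \approx c \vee v \approx fc \vee
   \Big(T(v) \wedge \bigvee_{1 \leq i \leq j}
   \big(\fm{Stem}_{i-1}(v,\bar{u}) \wedge G_i(v,u_i)\big)\Big)\\
\fm{Adr}(x,\bar{u}) &:= \fm{Stem}_m(x,\bar{u}) \wedge
   \bigwedge_{1 \leq j \leq m} \fm{Early}_{j-1}(u_j,\bar{u})\\
\fm{Max}_j(\bar{u}) &:= T(fu_j) \wedge \fm{Stem}_{j-1}(fu_j,\bar{u})\\
\fm{Inc}_j(\bar{u},\bar{u}') &:= \bigwedge_{i<j} u'_i \approx u_i
   \wedge u'_j \approx fu_j \wedge
   \bigwedge_{i>j}\big(\fm{Max}_i(\bar{u}) \wedge u'_i \approx c\big)\\
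\fm{Next}(x,y) &:= \exists \bar{u} \exists \bar{u}'
   \Big(\fm{Adr}(x,\bar{u}) \wedge \fm{Adr}(y,\bar{u}') \wedge
   \bigvee_{1 \leq j \leq m} \fm{Inc}_j(\bar{u},\bar{u}')\Big)\\
\fm{Last}(x) &:= \exists \bar{u} \Big(\fm{Adr}(x,\bar{u}) \wedge
   \bigwedge_{1 \leq j \leq m} \fm{Max}_j(\bar{u})\Big)\\
\fm{Same}(x,y) &:= \exists \bar{u}
   \big(\fm{Adr}(x,\bar{u}) \wedge \fm{Adr}(y,\bar{u})\big)\\
\fm{Visit}(x,v) &:= \fm{Same}(x,v) \vee \exists y
   \big(fy \approx x \wedge C(y) \wedge \fm{Same}(y,v)\big)\\
\fm{Test}(x,v) &:= \bigwedge_{1 \leq j \leq m}
   \big(G_j(x,v) \rightarrow G_j(x,fv)\big) \wedge
   \big(T(x) \rightarrow \theta(x,v)\big).
\end{align*}
Of the variables $\bar{u}$, the formulas $\fm{Stem}_j$ and
$\fm{Early}_j$ mention only $u_1, \ldots, u_j$.

\begin{notation}
Let $\rho_{m,\theta}$ be the result of prefixing $\exists c \forall x$
to the conjunction of the following formulas.
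\begin{description}
\item[(A1)] $\neg T(c) \wedge \neg T(fc) \wedge T(f^2c) \wedge
  \fm{Stem}_m(f^2c, c, \ldots, c)$
\item[(A2)] $T(x) \rightarrow \fm{Last}(x) \vee
  (T(fx) \wedge \fm{Next}(x,fx))$
\item[(A3)] $T(x) \rightarrow x \approx f^2c \vee \exists y
  (fy \approx x \wedge T(y) \wedge \fm{Next}(y,x))$
\item[(A4)] $T(x) \vee C(x) \rightarrow
  \exists \bar{u}\, \fm{Adr}(x,\bar{u}) \wedge \fm{Test}(x,c) \wedge
  \fm{Test}(x,fc) \wedge \fm{Visit}(x,f^2c)$
\item[(A5)] $C(x) \rightarrow \exists v (T(v) \wedge \fm{Same}(x,v)
  \wedge \fm{Test}(fx,v) \wedge \fm{Visit}(fx,fv))$
\end{description}
\end{notation}

All quantifiers in (A1)--(A5) are existential and occur positively. So
$\rho_{m,\theta}$ has a prenex form in $\cS$, of size polynomial in $m$
and the size of $\theta$. Write $c_a$ for $f^a(c)$, and, for a stem
$p = p_1 \cdots p_j$, write $\bar{c}_p$ for $c_{p_1}, \ldots, c_{p_j}$.
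The sentence is designed to express the condition
\begin{equation}
\theta(c_b,c_a) \quad
\text{whenever $2 \leq b < N$ and $0 \leq a < b$.}
\label{eq:triangle}
\end{equation}

\begin{lemma}
Take distinct elements $c_0, \ldots, c_N$, with $f(c_a) = c_{a+1}$ for
$a < N$ and $f(c_N) = c_N$. Suppose the predicates of $\theta$ are
interpreted on them so that~\eqref{eq:triangle} holds. Then this
structure can be extended to a finite model of $\rho_{m,\theta}$.
\label{lma:intended}
\end{lemma}
\begin{proof}
Let $T$ hold of $c_2, \ldots, c_{N-1}$, and give each such $c_b$ the
{\em value} $b$. Recursively, give every element of value $b$ new
preimages, one with each of the values $2, \ldots, b-1$, and let $C$
hold of exactly the new elements. Values decrease, so the result is
finite. Let $G_j(z,c_d)$ hold just in case $z$ has a value $b$ and $d$
exceeds the $j$th digit of $\nu(b)$. Let $G_j$ hold of no other pairs.

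If $p$ is a stem of length $j$ and $d < s(p)$, then
$\fm{Early}_j(c_d,\bar{c}_p)$ holds. For either $d < 2$, or $\nu(d)$ is
smaller than $p$ at the first digit where they differ. Hence an element
$z$ of value $b$ satisfies $\fm{Adr}(z,\bar{c}_{\nu(b)})$. If the $j$th
digit of an address $\nu$ is maximal, then $\fm{Max}_j(\bar{c}_\nu)$
holds, because $\nu(s(p))$ extends $p$ for every stem $p$. This gives
(A1)--(A3). An element $z$ of value $b$ satisfies $\fm{Visit}(z,c_a)$
for $2 \leq a \leq b$, and $\fm{Test}(z,c_a)$ for $0 \leq a < b$. This
gives (A4). It also gives (A5), on taking $v = c_a$ for a cursor of
value $a$.
\end{proof}

For the converse, fix any model of $\rho_{m,\theta}$, finite or not. Say
that an element $z$ {\em carries} a stem $p$ of length $j$ if it
satisfies $T$ or $C$, and $\fm{Stem}_j(z,\bar{c}_p)$ holds. Two stems
{\em diverge} if neither extends the other. For $2 \leq i \leq N$, let
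$\mathrm{H}(i)$ be the statement:
\begin{quote}
for every $a$ with $2 \leq a < i$, the element $c_a$ is the one and only
element which satisfies $T$ and carries $\nu(a)$.
\end{quote}

\begin{lemma}
Assume $\mathrm{H}(i)$. Let $p$ be a stem of length $j$ with
$s(p) \leq i$. Then:
\begin{enumerate}
\item[$(a)$] no element carries both $p$ and a stem diverging from $p$;
\item[$(b)$] if $z$ carries $p$ and $\fm{Adr}(z,\bar{u})$, then
  $\bar{u}$ begins with $\bar{c}_p$;
\item[$(c)$] if $\fm{Early}_j(v,\bar{c}_p)$, then $v = c_a$ for some
  $a < s(p)$;
\item[$(d)$] if $z$ carries $p$, then $\fm{Test}(z,c_a)$ for all
  $a < s(p)$.
\end{enumerate}
\label{lma:stems}
\end{lemma}
\begin{proof}
We begin with an observation, obtained by reading the conjuncts of
$\fm{Adr}$ one digit at a time.
\begin{quote}
$(*)$ Suppose $(c)$ holds for a stem $r$ and all its extensions. If
$\fm{Adr}(z,\bar{u})$ and $\bar{u}$ begins with $\bar{c}_r$, then
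$\bar{u} = \bar{c}_\nu$ for some address $\nu$ extending $r$.
\end{quote}
Now use induction on $p$ in lexicographic order, a stem preceding its
extensions. Every stem preceding $p$ has $s$-value at most $s(p)$, so
the inductive hypothesis applies to it. In particular, let $r$ be a
proper initial segment of $p$, of length $l-1$. By $(d)$ for $r$, if $z$
carries $r$, then
\begin{equation}
G_l(z,c_d) \text{ implies } G_l(z,c_{d'})
\qquad \text{for } d \leq d' \leq s(r).
\label{eq:monotone}
\end{equation}
So $z$ carries at most one of the stems $rd$. This proves $(a)$.

For $(b)$, we may assume $p = rd$. By $(b)$ for $r$, the tuple $\bar{u}$
begins with $\bar{c}_r$. By $(c)$ for $r$, we have $u_j = c_{d'}$ for
some $d' < s(r)$. Then $z$ carries $rd'$, so $d' = d$ by $(a)$.

For $(c)$, suppose $v$ is neither $c_0$ nor $c_1$. Then $T(v)$ holds
and, for some $l \leq j$, the element $v$ carries
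$r = p_1 \cdots p_{l-1}$ and satisfies $G_l(v,c_{p_l})$. By (A4), there
is a tuple $\bar{u}$ with $\fm{Adr}(v,\bar{u})$. By $(b)$ and $(c)$ for
$r$, it begins with $\bar{c}_{rd}$ for some $d < s(r)$. Since
$G_l(v,c_d)$ is false, \eqref{eq:monotone} gives $d < p_l$. Thus $rd$
and all its extensions precede $p$, and the block of $rd$ lies below
$s(p)$. By $(*)$, $v$ carries $\nu(a)$ for some $a < s(p)$. By
$\mathrm{H}(i)$, $v = c_a$.

For $(d)$, the cases $a = 0$ and $a = 1$ are given by (A4), as is
$\fm{Visit}(z,c_2)$. Suppose that $2 \leq a < s(p)$ and
$\fm{Visit}(z,c_a)$. The address $\nu(a)$ precedes $p$ and diverges from
it. By $\mathrm{H}(i)$, and $(b)$ for $\nu(a)$, the only tuple $\bar{u}$
which can satisfy $\fm{Adr}(c_a,\bar{u})$ is $\bar{c}_{\nu(a)}$. So
$\fm{Same}(z,c_a)$ would make $z$ carry $\nu(a)$, contrary to $(a)$.
Hence $z$ has a preimage $y$ which satisfies $C$ and carries $\nu(a)$.
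Let $v$ be the element provided for $y$ by (A5). Applying $(b)$ for
$\nu(a)$ to $y$, we see that $v$ carries $\nu(a)$. So $v = c_a$ by
$\mathrm{H}(i)$. We obtain $\fm{Test}(z,c_a)$ and
$\fm{Visit}(z,c_{a+1})$, and $(d)$ follows by induction on $a$.
\end{proof}

\begin{lemma}
In every model of $\rho_{m,\theta}$, the elements $c_0, \ldots, c_{N-1}$
are distinct and~\eqref{eq:triangle} holds.
\label{lma:ruler}
\end{lemma}
\begin{proof}
The statement $\mathrm{H}(2)$ is vacuous. Assume $\mathrm{H}(i)$, with
$i < N$; we prove $\mathrm{H}(i+1)$. Lemma~\ref{lma:stems} applies to
all initial segments of $\nu(2), \ldots, \nu(i)$. We first note two
consequences.

The elements $c_0, \ldots, c_{i-1}$ are distinct. Those from $c_2$
onwards are distinct by $(a)$, and (A1) shows that $c_0$ and $c_1$
differ from these and from each other.

Also, if $\nu$ is one of $\nu(2), \ldots, \nu(i)$ and
$\fm{Max}_j(\bar{c}_\nu)$ holds, then the $j$th digit $d$ of $\nu$ is
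maximal. To see this, let $p$ consist of the preceding digits. Then
$c_{d+1}$ satisfies $T$, so that $d+1 \geq 2$, and it carries $p$. If
$d+1 < s(p)$, it also carries $\nu(d+1)$, which diverges from $p$. This
contradicts $(a)$.

\medskip\noindent
{\em Existence.} We show that $c_i$ satisfies $T$ and carries $\nu(i)$.
For $i = 2$ this is (A1). For $i > 2$, apply (A2) to $c_{i-1}$. By
$(b)$, the only tuple which can serve as its address is
$\bar{c}_{\nu(i-1)}$. Not all digits of $\nu(i-1)$ are maximal, so
$\fm{Last}(c_{i-1})$ fails. Hence $T(c_i)$ holds, and so do
$\fm{Adr}(c_i,\bar{u}')$ and $\fm{Inc}_j(\bar{c}_{\nu(i-1)},\bar{u}')$
for some $\bar{u}'$ and $j$. Let $pd$ consist of the first $j$ digits of
$\nu(i-1)$. The later digits are maximal, and
$\bar{u}' = \bar{c}_p, c_{d+1}, c_0, \ldots, c_0$. By $(c)$,
$c_{d+1} = c_a$ for some $a < s(p)$. Since $d+1 \leq s(p) \leq i-1$,
distinctness gives $d+1 = a < s(p)$. Therefore
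$\bar{u}' = \bar{c}_{\nu(i)}$, as required. It now follows as before
that $c_0, \ldots, c_i$ are distinct.

\medskip\noindent
{\em Uniqueness.} Let $x$ satisfy $T$ and carry $\nu(i)$. If $x = c_2$,
then $i = 2$ by $(a)$, and we are done. Otherwise, (A3) and $(b)$ give a
preimage $y$ of $x$, a tuple $\bar{u}$ and an index $j$ such that
$T(y)$, $\fm{Adr}(y,\bar{u})$ and
$\fm{Inc}_j(\bar{u},\bar{c}_{\nu(i)})$ hold. Let $p$ consist of the
first $j-1$ digits of $\nu(i)$. Then $\bar{u}$ begins with $\bar{c}_p$,
and $(c)$ gives $u_j = c_d$ for some $d < s(p) \leq i$. By distinctness,
$\nu(i)$ consists of $p$, then $d+1$, then zeros. So $i-1$ is the last
number in the block of $pd$. By $(*)$, $\bar{u} = \bar{c}_\nu$ for some
address $\nu$ extending $pd$. The digits of $\nu$ after the $j$th are
maximal, so $\nu = \nu(i-1)$. By $\mathrm{H}(i)$, $y = c_{i-1}$, and
hence $x = c_i$.

\medskip
This establishes $\mathrm{H}(N)$, and the distinctness of
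$c_0, \ldots, c_{N-1}$. Finally, Lemma~\ref{lma:stems}$(d)$, with
$p = \nu(b)$ and $z = c_b$, gives~\eqref{eq:triangle}.
\end{proof}

\begin{theorem}
Sat-$\cS$ and Fin-Sat-$\cS$ are ACKERMANN-complete. Hardness holds
already for sentences with prefix $\exists\forall\exists^*$ and
predicates of arity at most two.
\end{theorem}
\begin{proof}
In view of Theorems~\ref{theo:finsat} and~\ref{theo:sat}, only hardness
remains. Let $M$ be a deterministic Turing machine with tape cells
$0, 1, 2, \ldots$. We assume that it starts at cell 1 of a blank tape,
never visits cell 0, and repeats any halting configuration for ever.
Describe each cell by a symbol which records its contents, together with
the state if the head is there. Let $\#$ be the symbol of cell 0, $\Box$
that of an unscanned blank cell, and $\ast$ the initial symbol of
cell~1. The next symbol of cell $a+1$ is a function $\delta$ of the
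current symbols of cells $a$, $a+1$ and $a+2$.

Take a binary predicate $R_\sigma$ for each symbol $\sigma$. We intend
$R_\sigma(c_b,c_a)$ to say that cell $a$ has symbol $\sigma$ at time
$b-2$. At that time, all cells from $b$ onwards have symbol $\Box$. Let
$\theta(x,v)$ be the conjunction of
\[
R_\#(x,c) \wedge R_\Box(x,x) \wedge R_\Box(x,fx) \wedge R_\ast(f^2c,fc),
\]
of $\neg R_\sigma(x,v)$ for each $\sigma$ containing a halting state,
and of all the formulas
\[
R_{\sigma}(x,v) \wedge R_{\sigma'}(x,fv) \wedge R_{\sigma''}(x,f^2v)
\rightarrow R_{\delta(\sigma,\sigma',\sigma'')}(fx,fv).
\]
If $M$ has not halted by time $N-3$, then the intended interpretation
satisfies~\eqref{eq:triangle}. So $\rho_{m,\theta}$ has a finite model,
by Lemma~\ref{lma:intended}. Conversely, take any model of
$\rho_{m,\theta}$. By Lemma~\ref{lma:ruler} and induction on $b$, the
atom $R_\sigma(c_b,c_a)$ holds whenever $2 \leq b < N$, $a \leq b+1$,
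and cell $a$ has symbol $\sigma$ at time $b-2$. The negative conjuncts
of $\theta$ then show that $M$ has not halted by time $N-3$.

Now let a language be decidable in time $F_r(r)$, where $r$ is a
primitive recursive function of the input length. We may assume that $r$
is at least that length. Given an input $w$, let $M$ write $w$, run the
decision procedure, and halt if and only if $w$ is rejected. If $M$
halts, it does so in time polynomial in $F_r(r)$. Since
$F_m(2) = F_{m-1}(F_{m-1}(2)) \geq F_{m-1}(m+2)$, this time is at most
$F_m(2)-3$ when $m$ exceeds $r$ by a suitable constant. For that $m$,
the sentence $\rho_{m,\theta}$ has a finite model if $w$ is in the
language, and no model at all otherwise. It depends primitive
recursively on $w$.
\end{proof}

The same construction shows that no primitive recursive bound can
replace that of Corollary~\ref{cor:small}.

\begin{corollary}
For every $m \geq 1$, there is a finitely satisfiable sentence of $\cS$,
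of size polynomial in $m$, all of whose models have at least $F_m(2)$
elements.
\end{corollary}
\begin{proof}
Let $\theta$ be a tautology, and apply Lemmas~\ref{lma:intended}
and~\ref{lma:ruler}.
\end{proof}

\end{document}
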